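# Asynchronous ADMM Without Delay Bounds: A Weighted Sequence Result and Delay-Free Penalty Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing worst-case guarantees for the asynchronous master–worker ADMM need a bound $\tau$ on the delays and a damping term of order $\tau^2$. We show that neither is necessary. For $n$ workers with $L$-smooth, possibly nonconvex losses and a convex regularizer, the undamped method with penalty $\rho\ge 32n^2L$ finds stationary points at an explicit rate under every schedule in which no worker stops. The order $n^2L$ is optimal: if $n\ge6$ and $\rho<(n^2-1)L/2$, then for every amount of damping the method can oscillate forever under bounded delays. For convex losses, the method of Zhang and Kwok converges under arbitrary delays when $\rho>(n-1)L/2$. With relaxation parameter $1/2$, the threshold falls below $3L/2$ for all $n$, which is optimal up to a constant. The main tool is a weighted inequality for delayed averages whose constant does not depend on the delays.

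## 1 Introduction

Large learning and estimation problems are often solved by several machines, each holding part of the data. The alternating direction method of multipliers (ADMM) is a standard algorithm for this setting [1]. Workers solve regularized local problems, and a master combines their answers. In the synchronous version, every round lasts as long as the slowest local solve.

Zhang and Kwok [2] and Chang, Hong, Liao and Wang [3] removed this bottleneck by letting the master proceed with whichever answers have arrived. The analysis in [2] assumes bounded delays and equal arrival probabilities. The analysis in [3] is deterministic and covers nonconvex losses, but it adds a proximal term to the master's update, with a weight that grows quadratically in the delay bound. For the linear rates in [4], the parameters grow exponentially in that bound. Yet the experiments in [4] omit the proximal term and still converge.

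These results leave a basic question open. *Can the parameters of asynchronous ADMM be fixed once, so that it converges whatever the delays are, and if so, how large must they be?* The question matters because delay bounds are rarely known in advance, and enforcing one makes the master wait again. Our contributions are the following.

- First, we prove a sequence result for master–worker averaging. With suitable weights, the spread of the outdated iterates is bounded by $16n^2$ times the squared steps, plus an initial term, for every schedule.
- Second, we show that the methods of [2] and [3] need no damping on nonconvex composite problems if $\rho\ge32n^2L$. For this class of problems we show that no penalty of smaller order works for all schedules, with or without damping.
- Finally, for convex losses, we prove convergence of the iterates of the method of [2] under unbounded deterministic delays. A relaxed version with $\rho=2L$ solves $\mu$-strongly convex problems in $\mathcal O((L/\mu)\log(1/\epsilon))$ epochs, whatever the delays and the number of workers.

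### 1.1 Notation and Preliminaries

We write $[n]=\{1,\dots,n\}$ and use the Euclidean norm on $\mathbb R^d$. A function is $L$-smooth if its gradient is $L$-Lipschitz. We set $\operatorname{prox}_{\eta f}(v)=\arg\min_x\{\eta f(x)+\frac12\|x-v\|^2\}$. For a random vector, $\operatorname{Var}(Y)=\mathbb E\|Y-\mathbb EY\|^2$.

We use three standard facts. The proximal map of a proper closed convex function is firmly nonexpansive. An $L$-smooth $f$ satisfies $f(x)\le f(y)+\langle\nabla f(y),x-y\rangle+\frac L2\|x-y\|^2$. If $f$ is also convex, then $\|\nabla f(x)-\nabla f(y)\|^2\le L\langle\nabla f(x)-\nabla f(y),x-y\rangle$.

## 2 Descent Inequalities for Asynchronous ADMM

For $n\ge2$, consider the problem
$$
\underset{x\in\mathbb R^d}{\text{minimize}}\quad P(x):=F(x)+R(x),\qquad F=\frac1n\sum_{i=1}^nf_i ,
$$
where only worker $i$ knows $f_i$. Let $\rho>0$ be the penalty and $\eta=1/\rho$. A *schedule* is a sequence of nonempty sets $A_k\subseteq[n]$, with $A_0=[n]$, that contains every worker infinitely often. It is *$\tau$-bounded* if every worker belongs to at least one of any $\tau$ consecutive sets.

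**Algorithm 1 (Asynchronous ADMM).** Worker $i$ starts from $x_i=x_i^0\in\operatorname{dom}R$ and $\lambda_i=-\nabla f_i(x_i^0)$, and sends $s_i=x_i+\eta\lambda_i$. For $k=0,1,\dots$:

1. The messages of the workers in $A_k$ arrive and replace their stored predecessors.
2. The master computes $z_k=\operatorname{prox}_{\eta R}\big(\frac1n\sum_is_i\big)$ from the stored messages and sends it to the workers in $A_k$.
3. Each of these workers applies rule I or rule II below and sends $s_i^+=x_i^++\eta\lambda_i^+$. This message is delivered at the worker's next arrival.

$$
\begin{aligned}
\text{Rule I:}\quad&x_i^+=\operatorname{prox}_{\eta f_i}(z_k-\eta\lambda_i),&&\lambda_i^+=\lambda_i+\rho(x_i^+-z_k),\\
\text{Rule II:}\quad&\lambda_i^+=\lambda_i+\rho(x_i-z_k),&&x_i^+=\operatorname{prox}_{\eta f_i}(z_k-\eta\lambda_i^+).
\end{aligned}
$$

Rule I is used in [3] and rule II in [2]. The *damped* method of [3] replaces step 2, for $k\ge1$, by
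$$
z_k=\arg\min_z\Big\{nR(z)+\frac\rho2\sum_i\|z-s_i\|^2+\frac\gamma2\|z-z_{k-1}\|^2\Big\},\qquad\gamma\ge0. \tag{1}
$$
Algorithm 1 is the case $\gamma=0$.

To index the delays, put $z_{-i}=x_i^0$ and $\mathcal T_i=\{-i\}\cup\{k\ge0:i\in A_k\}$. For $u\in\mathcal T_i$, let $s_i(u)$ be the message that worker $i$ computes from $z_u$, where $s_i(-i)$ is its initial message. For $k\ge0$, let $p_i(k)$ and $r_i(k)$ be the largest and second largest elements of $\mathcal T_i$ that do not exceed $k$. After iteration $k$, the master stores $s_i(r_i(k))$, and $s_i(p_i(k))$ is still undelivered. Define
$$
\bar z_k=\frac1n\sum_iz_{r_i(k)},\qquad \delta_k=z_k-\bar z_k,\qquad W_k=\|\delta_k\|^2,\qquad V_k=\frac1n\sum_i\|z_{r_i(k)}-\bar z_k\|^2. \tag{2}
$$

The usual way to analyze such a method is to sum a perturbed descent inequality and absorb the delayed terms into the negative ones. Feyzmahdavian and Johansson [11] formalize this technique for bounded delays. In [3], a delayed term is bounded by about $\tau$ times a sum of recent squared increments, and each increment is charged about $\tau$ times. This is why $\gamma$ grows like $\tau^2$ there.

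We keep the absorption step but measure progress from $\bar z_k$. Up to a memory term, Algorithm 1 satisfies
$$
P(z_k)\le\frac1n\sum_iP(z_{r_i(k)})-aW_k+bV_k \tag{3}
$$
for positive constants $a$ and $b$. Two things are needed to use (3): weights that make the function values telescope, and a bound on the weighted sum of the $V_k$ in terms of the $W_k$. The next section supplies both.

## 3 A Sequence Result for Delayed Averages

We measure time in the *epochs* of Mishchenko, Iutzeler and Malick [9]. Let
$$
t_0=0,\qquad t_{m+1}=\min\{k:r_i(k)\ge t_m\text{ for all }i\},\qquad B_m=\{t_m,\dots,t_{m+1}-1\},
$$
and put $B_{-1}=\{-n,\dots,-1\}$. Thus $t_{m+1}$ is the first time at which every worker has arrived twice in $[t_m,t_{m+1}]$. Each $r_i$ is non-decreasing, so for $k\in B_m$ with $m\ge0$,
$$
r_i(k)\in B_{m-1}\cup B_m\ \text{ for all }i,\qquad r_j(k)\in B_{m-1}\ \text{ for at least one }j. \tag{4}
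$$
For a $\tau$-bounded schedule, $t_{m+1}-t_m\le2\tau$.

Fix $M\ge1$, let $K=t_M$, and write $\Pi(k,u)=\frac1n\,\#\{i:r_i(k)=u\}$. Define weights backwards by
$$
w_K=1,\qquad w_u=\sum_{k=0}^Kw_k\Pi(k,u)\quad(-n\le u<K). \tag{5}
$$
This is a valid recursion because $\Pi(k,u)=0$ unless $u<k$. The weights are a version of the absolute probability sequences used for time-varying averaging [12]. They appear only in the analysis.

**Lemma 3.1.** *The weights have the following properties.*

1. *We have $\sum_{u<0}w_u=1$, and every real sequence $\{\phi_u\}$ satisfies*
$$\sum_{k=0}^Kw_k\Big(\phi_k-\frac1n\sum_i\phi_{r_i(k)}\Big)=\phi_K-\sum_{u<0}w_u\phi_u .$$
2. *For $0\le m<M$, we have $\sum_{k\in B_m}w_k\ge1$.*
3. *For a $\tau$-bounded schedule, $w_k\ge n^{-6\tau}/(2\tau)$ whenever $k\in B_m$ and $0\le m\le M-3$.*

*Proof.* See Appendix A.1.

**Lemma 3.2.** *Let $\{z_u\}_{u\ge-n}$ be any sequence in $\mathbb R^d$, define $V_k$ and $W_k$ by (2), and let $D=\max_{i,j}\|z_{-i}-z_{-j}\|$. For every schedule and every $M\ge1$,*
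$$
\sum_{k=0}^Kw_kV_k\le16n^2\sum_{k=0}^Kw_kW_k+2nD^2 .
$$

*Proof.* See Appendix A.2.

The proof follows the dependencies of $z_K$ backwards in time at random. One factor $n$ arises because this random walk leaves the current epoch with probability at least $1/n$ at each step. The other arises because any two such walks can be merged within an epoch with probability at least $1/n$. Neither property depends on how many iterations an epoch contains.

## 4 Delay-Free Guarantees for Asynchronous ADMM

### 4.1 Nonconvex Problems

**Assumption 4.1.** Each $f_i$ is $L$-smooth, $R$ is proper, closed and convex, and $P^\star=\inf P>-\infty$. The function $F+\frac\sigma2\|\cdot\|^2$ is convex for some $\sigma\in[0,L]$.

The last condition always holds with $\sigma=L$. We write $\ell=L/\rho$ and measure stationarity by
$$
\operatorname{Res}(z)=\operatorname{dist}\big(0,\nabla F(z)+\partial R(z)\big).
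$$
The next lemma is the precise form of (3). The numbers $\varepsilon_i$ account for the memory held in the multipliers.

**Lemma 4.2.** *Let Assumption 4.1 hold and let $\rho>L$. Under either rule there are numbers $\varepsilon_i(u)\ge0$, $u\in\mathcal T_i$, with $\varepsilon_i(-i)=0$, such that the following hold for $k\ge0$, where $E_k=\frac1n\sum_i\varepsilon_i(r_i(k))^2$:*
$$
\varepsilon_i(k)\le\frac{\ell}{1-\ell}\Big((1+\ell)\|z_k-z_{r_i(k)}\|+\varepsilon_i(r_i(k))\Big),\qquad i\in A_k, \tag{6}
$$
$$
\eta P(z_k)\le\frac\eta n\sum_iP(z_{r_i(k)})-\frac{1-\ell}2W_k+\frac{\eta\sigma}2V_k+\ell^2V_k+E_k, \tag{7}
$$
$$
\eta^2\operatorname{Res}(z_k)^2\le2(1+\ell)^2W_k+4(\ell^2V_k+E_k). \tag{8}
$$

*Proof.* See Appendix B.1.

Combining these inequalities with Lemmas 3.1 and 3.2 gives our main guarantee.

**Theorem 4.3.** *Let Assumption 4.1 hold and suppose that*
$$
\rho\ge32\max\{\sigma n^2,\;Ln^{3/2}\}.
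$$
*Put $\Delta=\max_iP(x_i^0)-P^\star$ and $D=\max_{i,j}\|x_i^0-x_j^0\|$. For every schedule, Algorithm 1 with either rule satisfies*
$$
\sum_{m=0}^\infty\ \min_{k\in B_m}\operatorname{Res}(z_k)^2\le14\rho\Delta+\frac{\rho^2D^2}n .
$$
*If the schedule is $\tau$-bounded for some $\tau$, then $\sum_k\operatorname{Res}(z_k)^2<\infty$, and every limit point of $\{z_k\}$ is stationary.*

*Proof.* See Appendix B.2.

The choice $\rho=32n^2L$ is always admissible. From a common starting point, it gives an iterate with $\operatorname{Res}(z_k)\le\epsilon$ within $\mathcal O(n^2L\Delta/\epsilon^2)$ epochs. The delays affect only how long an epoch lasts.

In the synchronous case, a penalty of order $L$ suffices. The next theorem shows that the extra factor $n^2$ belongs to the method and that damping cannot replace it.

**Theorem 4.4.** *Let $n\ge6$, $0<\sigma\le L$, $\gamma\ge0$ and*
$$
0<\rho<\tfrac12(n^2-1)\sigma .
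$$
*There are scalar quadratics $f_i$ satisfying Assumption 4.1, with $R$ the indicator of $[-1,1]$, starting points $x_i^0$, and a periodic schedule with the following property. Under either rule, the damped method (1) produces a sequence $\{z_k\}$ that does not converge and has a non-stationary limit point.*

*Proof.* See Appendix B.3.

Take $\sigma=L$ and $n\ge6$, and call $\rho$ *delay-free* if some $\gamma\ge0$ makes all limit points stationary for all problems, all starting points and all schedules with bounded delays. By the two theorems, the infimum of the delay-free penalties lies between $(n^2-1)L/2$ and $32n^2L$, and $\gamma=0$ attains the optimal order.

**Remark 4.5.** Theorem 4.3 also holds for the gradient messages $s_i(u)=z_u-\eta\nabla f_i(z_u)$, because Lemma 4.2 is then true with $\varepsilon_i\equiv0$. This gives a nonconvex guarantee for the method DAve-PG with a common step-size, which was analyzed in [9] for convex losses.

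#### 4.1.1 Comparison with Earlier Analyses

Theorem 1 of [3] shows that limit points are stationary for rule I. It requires a $\tau$-bounded schedule, a compact domain, a sufficiently large $\rho$, and
$$
\gamma>\tfrac12\big(S(1+\rho^2)(\tau-1)^2-n\rho\big),
$$
where $S$ bounds the number of simultaneous arrivals. With $\gamma=0$, this forces $(\tau-1)^2<n/(2S)$, however large $\rho$ is. Theorem 4.3 gives stationarity of limit points with $\gamma=0$ and one penalty for all $\tau$, and it adds a rate that remains valid for unbounded delays. When a small delay bound is known, parameters tuned to it can permit longer steps than ours.

Hong [5] treats a linearized asynchronous ADMM whose penalty is of order $L\tau^2$. The asynchronous Douglas–Rachford method of [7] assumes bounded delays and a probabilistic model of the activations. To our knowledge, no earlier result gives delay-free parameters for the nonconvex method of [3], or a lower bound on such parameters.

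### 4.2 Convex Problems

**Assumption 4.6.** Each $f_i$ is convex and $L$-smooth, $R$ is proper, closed and convex, and $P$ has a minimizer.

Under rule II we have $\eta\lambda_i^+=s_i-z_k$, so the rule can be written in terms of messages alone. We study its usual relaxation [15],
$$
s_i^+=s_i+\alpha\big(\operatorname{prox}_{\eta f_i}(2z_k-s_i)-z_k\big),\qquad\alpha\in(0,1], \tag{9}
$$
with arbitrary initial messages. Rule II is the case $\alpha=1$. Define
$$
\beta=1-\alpha+\frac1n,\qquad\rho_\alpha=\frac{(2-\alpha)(n-1)}{2\big(1+(1-\alpha)n\big)}\,L .
$$
Then $(2-\alpha)^2/\beta=2-\alpha+2\rho_\alpha/L$. Hence, for $\rho>\rho_\alpha$, we can fix $c\in(0,1)$ with
$$
\frac{(2-\alpha)^2}{(1-c)\beta}\le2-\alpha+(2-c)\frac\rho L . \tag{10}
$$

Given a minimizer $x^\star$, put $s_i^\star=x^\star-\eta\nabla f_i(x^\star)$ and $N_i(u)=\|s_i(u)-s_i^\star\|^2$. For $k\ge0$ and $i\in A_k$, let $x_i(k)=\operatorname{prox}_{\eta f_i}(2z_k-s_i(r_i(k)))$ and
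$$
\begin{aligned}
\theta_j(k)&=(z_k-x^\star)-\big(s_j(r_j(k))-s_j^\star\big),\qquad j\in[n],\\
U_i(k)&=\frac1n\sum_j\|\theta_j(k)\|^2+(1-\alpha)\|\theta_i(k)\|^2,\\
G_i(k)&=\eta\big\langle\nabla f_i(x_i(k))-\nabla f_i(x^\star),\,x_i(k)-x^\star\big\rangle\ge0 .
\end{aligned}
$$

**Lemma 4.7.** *Let Assumption 4.6 hold and let $\rho>\rho_\alpha$. For $k\ge0$ and $i\in A_k$,*
$$
N_i(k)+\alpha c\big(U_i(k)+G_i(k)\big)\le(1-\alpha)N_i(r_i(k))+\frac\alpha n\sum_jN_j(r_j(k)). \tag{11}
$$

*Proof.* See Appendix C.1.

By (11), a new message is never farther from its target than the worst stored message. This brings the method within reach of maximum-norm arguments for totally asynchronous iterations [9, 10, 11].

**Theorem 4.8.** *Let Assumption 4.6 hold and let $\rho>\rho_\alpha$. For every schedule, the iterates $z_k$ of Algorithm 1 with rule (9) converge to a minimizer of $P$. If each $f_i$ is $\mu$-strongly convex, then*
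$$
\|z_k-x^\star\|^2\le\Big(1+\frac{\alpha c\mu}{24\rho}\Big)^{-m}\max_iN_i(-i)\qquad\text{for all }k\ge t_m .
$$

*Proof.* See Appendix C.2.

For the method of [2], the threshold is $\rho_1=(n-1)L/2$. For every $\alpha<1$, the threshold is bounded uniformly in $n$. In particular, $\rho_{1/2}<3L/2$.

With $\alpha=1/2$ and $\rho=2L$, condition (10) holds with $c=1/8$ for all $n$. The method then needs $\mathcal O((L/\mu)\log(1/\epsilon))$ epochs. On a $\tau$-bounded schedule this is $\mathcal O(\tau(L/\mu)\log(1/\epsilon))$ iterations, and $\tau$ need not be known.

A penalty of order $L$ cannot be avoided.

**Proposition 4.9.** *Let $n\ge3$, $\alpha\in(0,1]$ and $0<\rho<\frac{n-2}{2(n-1)}L$. Take $f_1(x)=\frac L2x^2$, $f_2=\dots=f_n=0$, $R=0$ and $x_i^0=1$. For some periodic schedule, the iterates $z_k$ generated with rule (9) are unbounded. The same holds for rule I.*

*Proof.* See Appendix C.3.

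#### 4.2.1 Comparison with Earlier Analyses

The guarantee in [2] allows nonsmooth losses, but it holds in expectation and assumes that all workers are equally likely to arrive. Proposition 4.9 shows that no penalty works for all convex losses on all deterministic schedules. Theorem 4.8 shows that smoothness is enough to restore convergence. The linear rates of [4], which concern rule I, need parameters exponential in $\tau$.

The ADMM derived from ARock [6] uses random blocks and a delay-dependent step-size. The variant of Wu et al. [8] has delay-free parameters, but each processor draws its block at random, independently of the delays. It therefore does not cover workers that are tied to their own data. Projective splitting [16] tolerates deterministic bounded delays, but it is a different algorithm. DAve-PG [9] has delay-free step-sizes on convex problems, with gradient steps in place of local minimizations.

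## 5 Conclusions

Asynchronous ADMM can be tuned without knowing the delays and without damping. On nonconvex problems, the smallest penalty that achieves this has order $n^2L$. On smooth convex problems, relaxation reduces the smallest such penalty to order $L$. Both statements come with matching lower bounds.

Two finer questions remain. For the unrelaxed convex method with $n\ge3$, our bounds place the threshold between $L/4$ and $(n-1)L/2$. For nonconvex problems with unbounded delays, we control the best iterate of each epoch rather than every iterate.

# Appendices

## A Proofs for Section 3

Let $X_0=K$ and $X_{j+1}=r_{I_j}(X_j)$, where the $I_j$ are independent and uniform on $[n]$. This Markov chain is strictly decreasing. We stop it at the first time $T$ with $X_T<0$. By (5), $w_u$ is the probability that it visits $u$. Since $X_1\in B_{M-1}$, property (4) shows that it visits each of $B_{M-1},\dots,B_{-1}$.

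### A.1 Proof of Lemma 3.1

By (5), $\sum_{k=0}^Kw_k\frac1n\sum_i\phi_{r_i(k)}=\sum_{u<K}w_u\phi_u$. This gives the identity in part 1, and $\phi\equiv1$ gives $\sum_{u<0}w_u=1$. Part 2 holds because the chain visits $B_m$.

For part 3, let $k\in B_m$ and $i\in A_k$. By part 2, some $v\in B_{m+2}$ has $w_v\ge1/(2\tau)$. The index $r_i(v)$ lies in $\mathcal T_i$ and exceeds $k$, and $r_i$ maps each nonnegative element of $\mathcal T_i$ to its predecessor. Hence at most $v-k<6\tau$ applications of $r_i$ lead from $v$ to $k$. Each application loses at most a factor $n$, because $w_{r_i(u)}\ge w_u/n$ by (5). ∎

### A.2 Proof of Lemma 3.2

Put $\vartheta=\sqrt{1-1/n}$, so that $1/(1-\vartheta)=n(1+\vartheta)\le2n-\frac12$.

**Step 1: reduction to a variance.** The vectors $z_{X_{j+1}}-\bar z_{X_j}$, $j<T$, are martingale differences with conditional second moments $V_{X_j}$. Their sum is $z_{X_T}-z_K+\sum_{j<T}\delta_{X_j}$. Since $z_K$ and $\delta_K$ are deterministic,
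$$
\sum_{k=0}^Kw_kV_k=\operatorname{Var}\Big(\sum_{m=-1}^{M-1}Y_m\Big),\qquad Y_{-1}=z_{X_T},\qquad Y_m=\sum_{j:\,X_j\in B_m}\delta_{X_j}\quad(m\ge0). \tag{12}
$$

**Step 2: one epoch.** Fix $0\le m<M$. Let $Q$ be the restriction of $\Pi$ to $B_m\times B_m$, and let $\langle\phi,\psi\rangle_w=\sum_{k\in B_m}w_k\phi_k\psi_k$. By (4), the row sums of $Q$ are at most $\vartheta^2$. The Cauchy–Schwarz inequality and (5) give
$$
\|Q\phi\|_w^2\le\vartheta^2\sum_{k,u\in B_m}w_kQ(k,u)\phi_u^2\le\vartheta^2\|\phi\|_w^2 .
$$
Take $\phi_k=\|\delta_k\|$. The visits to $B_m$ are consecutive, so the Markov property yields
$$
\mathbb E\|Y_m\|^2\le\|\phi\|_w^2+2\sum_{j\ge1}\langle\phi,Q^j\phi\rangle_w\le\frac{1+\vartheta}{1-\vartheta}\|\phi\|_w^2\le4n\sum_{k\in B_m}w_kW_k. \tag{13}
$$
Also, $\operatorname{Var}(Y_{-1})\le D^2/2$.

**Step 3: overlap.** Let $\xi_m$ be the first state visited in $B_m$. Then $\xi_{M-1},\dots,\xi_{-1}$ is a Markov chain. Fix $m\ge0$. For $u\in B_m$, let $\mu_u$ be the law of the first state in $B_{m-1}$ when the walk starts from $u$. For $u\in B_{m-1}$, let $\mu_u$ be the point mass at $u$. Then $\mu_v=\frac1n\sum_i\mu_{r_i(v)}$ for $v\in B_m$.

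Let $u<v$ be two possible values of $\xi_m$. Then $u=r_j(k)$ for some $j$ and some $k\ge t_{m+1}>v$. So $j\in A_u$, and worker $j$ arrives at most once in $(u,v]$.

- If it arrives once, then $r_j(v)=u$, and $\mu_v\ge\mu_u/n$.
- If it does not arrive, then $r_j(v)=r_j(u)$, and both $\mu_u$ and $\mu_v$ dominate $\mu_{r_j(u)}/n$.

In both cases, the total variation distance between $\mu_u$ and $\mu_v$ is at most $\vartheta^2$.

**Step 4: decay of correlations.** Let $\Gamma$ be the transition matrix from $\xi_m$ to $\xi_{m-1}$. We claim that every function $\phi$ satisfies
$$
\operatorname{Var}\big((\Gamma\phi)(\xi_m)\big)\le\vartheta^2\operatorname{Var}\big(\phi(\xi_{m-1})\big). \tag{14}
$$
This is the known bound on maximal correlation by Dobrushin's coefficient [13, 14], and we recall its proof. It suffices to treat scalar $\phi$.

Let $\Gamma^*$ be the adjoint of $\Gamma$ between the $L^2$ spaces of the two marginal laws. It is a stochastic matrix. By Step 3, the oscillation $\max\phi-\min\phi$ shrinks by the factor $\vartheta^2$ under $\Gamma$, and it does not increase under $\Gamma^*$. Hence all eigenvalues of the self-adjoint operator $\Gamma^*\Gamma$ on mean-zero functions are at most $\vartheta^2$. This proves (14).

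Now let $m>m'$. The vector $Y_m$ is determined by the path up to $\xi_{m-1}$. Given that path, the conditional mean of $Y_{m'}$ is $\mathbb E[Y_{m'}\mid\xi_{m-1}]$. Applying (14) $m-1-m'$ times shows that this conditional mean has variance at most $\vartheta^{2(m-1-m')}\operatorname{Var}(Y_{m'})$. Therefore
$$
\mathbb E\langle Y_m-\mathbb EY_m,\,Y_{m'}-\mathbb EY_{m'}\rangle\le\vartheta^{m-m'-1}\cdot\tfrac12\big(\operatorname{Var}Y_m+\operatorname{Var}Y_{m'}\big).
$$
Summing over all pairs gives
$$
\operatorname{Var}\Big(\sum_mY_m\Big)\le\Big(1+\frac2{1-\vartheta}\Big)\sum_m\operatorname{Var}Y_m\le4n\sum_m\operatorname{Var}Y_m .
$$
Together with (12) and (13), this proves the lemma. ∎

## B Proofs for Subsection 4.1

### B.1 Proof of Lemma 4.2

Since $\ell<1$, the local subproblems are strongly convex. Fix a worker and write $f=f_i$. Let $y$ be the point from which its state $(x,\lambda)$ and message $s$ were computed, with $y=x=x_i^0$ initially. Let $y^+$ be the next point it receives. We define $\varepsilon$ so that
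$$
\|s-(y-\eta\nabla f(y))\|\le\varepsilon . \tag{15}
$$

*Rule I.* The optimality condition of the subproblem gives $\lambda^+=-\nabla f(x^+)$, and the same relation holds initially. Thus $s=x-\eta\nabla f(x)$, and (15) holds with $\varepsilon=(1+\ell)\|x-y\|$. Moreover, $x^+-y^+=-\eta(\nabla f(x^+)-\nabla f(x))$, so
$$
\|x^+-y^+\|\le\ell\big(\|x^+-y^+\|+\|y^+-y\|+\|x-y\|\big).
$$
Rearranging and multiplying by $1+\ell$ gives (6).

*Rule II.* The optimality condition gives $s^+=y^+-\eta\nabla f(x^+)$, and the same relation holds initially. Thus (15) holds with $\varepsilon=\ell\|x-y\|$. Since $\eta\lambda^+=s-y^+$,
$$
x^+-y^+=s^+-s=(y^+-y)-\eta\big(\nabla f(x^+)-\nabla f(x)\big).
$$
Hence $(1-\ell)\|x^+-y^+\|\le(1+\ell)\|y^+-y\|+\ell\|x-y\|$. Multiplying by $\ell$ gives (6).

*The master.* Write the average of the stored messages as $\bar z_k-\eta\nabla F(\bar z_k)+e_k$. By (15) and smoothness, $\|e_k\|\le\ell\sqrt{V_k}+\sqrt{E_k}$, so
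$$
\|e_k\|^2\le2(\ell^2V_k+E_k). \tag{16}
$$
The optimality condition for $z_k$ reads
$$
e_k-\delta_k-\eta\nabla F(\bar z_k)\in\eta\,\partial R(z_k). \tag{17}
$$
Thus $\eta\operatorname{Res}(z_k)\le\|e_k\|+(1+\ell)\|\delta_k\|$, which with (16) proves (8).

Next, apply the subgradient inequality from (17) at the point $\bar z_k\in\operatorname{dom}R$, and add the quadratic upper bound for $F$. This gives
$$
\eta P(z_k)\le\eta P(\bar z_k)-\Big(1-\frac\ell2\Big)W_k+\langle e_k,\delta_k\rangle\le\eta P(\bar z_k)-\frac{1-\ell}2W_k+\frac12\|e_k\|^2 .
$$
Since $P+\frac\sigma2\|\cdot\|^2$ is convex, $P(\bar z_k)\le\frac1n\sum_iP(z_{r_i(k)})+\frac\sigma2V_k$. With (16), this proves (7). ∎

### B.2 Proof of Theorem 4.3

Fix $M$, and let $\mathcal V$, $\mathcal W$ and $\mathcal E$ be the sums of $w_kV_k$, $w_kW_k$ and $w_kE_k$ over $0\le k\le K$. The condition on $\rho$ implies
$$
\ell\le\frac1{90},\qquad\ell^2n\le\frac1{1024n^2},\qquad\frac{\eta\sigma}2\le\frac1{64n^2}.
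$$

We first bound the memory term. Put $\hat\varepsilon_u=\max_{i\in A_u}\varepsilon_i(u)$ for $u\ge0$, and $\hat\varepsilon_u=0$ for $u<0$. Then $E_k\le\sum_u\Pi(k,u)\hat\varepsilon_u^2$, so (5) gives $\mathcal E\le\sum_{k=0}^Kw_k\hat\varepsilon_k^2$. Since $\sum_i\|z_k-z_{r_i(k)}\|^2=n(V_k+W_k)$, inequality (6) yields
$$
\hat\varepsilon_k^2\le2.1\,\ell^2n\,(V_k+W_k+E_k).
$$
Therefore $\mathcal E\le2.1\,\ell^2n(\mathcal V+\mathcal W+\mathcal E)$, and so $\mathcal E\le3\ell^2n(\mathcal V+\mathcal W)$.

Lemma 3.2 now gives
$$
\ell^2\mathcal V+\mathcal E\le\frac{\mathcal V+\mathcal W}{256n^2}\le\frac{17}{256}\mathcal W+\frac{D^2}{128n},\qquad\frac{\eta\sigma}2\mathcal V\le\frac14\mathcal W+\frac{D^2}{32n}. \tag{18}
$$
Multiply (7) by $w_k$ and sum. By part 1 of Lemma 3.1 and (18),
$$
\Big(\frac{1-\ell}2-\frac14-\frac{17}{256}\Big)\mathcal W\le\eta\Delta+\frac{5D^2}{128n}.
$$
The coefficient on the left exceeds $1/6$, so $\mathcal W\le6\eta\Delta+D^2/(4n)$. By (8) and (18),
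$$
\eta^2\sum_{k=0}^Kw_k\operatorname{Res}(z_k)^2\le2.32\,\mathcal W+\frac{D^2}{32n}\le14\eta\Delta+\frac{D^2}n .
$$
The right-hand side does not depend on $M$. Letting $M\to\infty$, part 2 of Lemma 3.1 gives the first claim, and part 3 gives the summability claim. Limit points are then stationary, because $\nabla F$ is continuous and $\partial R$ has a closed graph. ∎

### B.3 Proof of Theorem 4.4

If $f_i(x)=\frac{b\rho}2x^2$ with $b>-1$, a direct substitution shows that both rules give
$$
s^+=\frac{(1-b)z+bs}{1+b}. \tag{19}
$$

**The problem.** Because $n\ge6$ and $\rho<(n^2-1)\sigma/2$, we can choose $h$ with
$$
\frac2{n^2-1}<h<\min\Big\{\frac\sigma\rho,\ \frac1{3n-1}\Big\}.
$$
Let $f_1=0$ and $f_i(x)=-\frac{h\rho}2x^2$ for $i\ge2$. Assumption 4.1 holds, and the stationary points are $-1$, $0$ and $1$.

Put $\nu=\gamma/\rho$ and $a_0=1-(n-1)h\in(0,1)$. Note that $(n-1)(1+h)=n-a_0$. The lower bound on $h$ is equivalent to
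$$
1-\frac{1+a_0}n>a_0. \tag{20}
$$

Take $x_1^0=1$ and $x_i^0=-1$ for $i\ge2$. The workers $2,\dots,n$ will always arrive together, so they have a common stored message, which we write as $(1+h)x$. By (19), worker 1 simply returns the point it receives.

**While worker 1 is silent.** Let its stored message be $a$, and let $z$ be the latest iterate. Consider an iteration with $A_k=\{2,\dots,n\}$ that follows another such iteration. It maps $(x,z)$ to
$$
x^+=\frac{z-hx}{1-h},\qquad z^+=\operatorname{clip}\Big(\frac{a+(n-a_0)x^++\nu z}{n+\nu}\Big), \tag{21}
$$
where clip is the projection onto $[-1,1]$.

Since $h<1/(3n-1)$, there is a $\kappa$ with $1/(1-2h)<\kappa<n/(n-a_0)$. In the norm $\max\{|x|/\kappa,|z|\}$, the map (21) is a contraction with modulus
$$
\max\Big\{\frac{1+h\kappa}{(1-h)\kappa},\ \frac{(n-a_0)\kappa+\nu}{n+\nu}\Big\}<1 .
$$
All iterates lie in $[-1,1]$ and $(1+h\kappa)/(1-h)\le\kappa$, so $|x|\le\kappa$ at all times. If $a\in[a_0,1]$, the fixed point of (21) is $(1,1)$.

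Let
$$
\epsilon=\min\Big\{1-\frac{1+a_0}n-a_0,\ \frac{a_0}{n+\nu}\Big\},
$$
which is positive by (20). There is then a $T$ such that $T$ consecutive iterations with $A_k=\{2,\dots,n\}$ bring both $x$ and $z$ within $\epsilon$ of $1$, uniformly over $a\in[a_0,1]$ and the starting state. The schedule repeats $T$ such iterations followed by one with $A_k=\{1\}$.

**When worker 1 arrives.** Suppose a period starts with its stored message in $[a_0,1]$ and its undelivered message $a'$ in $[-1,-a_0]$. This is true of the first period, where the stored message is $1$ and $a'=z_0=-1+(1+a_0)/n$.

At the end of the period, $a'$ is stored. Before clipping, the new iterate is within $\epsilon$ of
$$
\frac{a'+n-a_0+\nu}{n+\nu}=1-\frac{a_0-a'}{n+\nu}\in\Big[1-\frac{1+a_0}n,\ 1-\frac{2a_0}{n+\nu}\Big].
$$
The iterate therefore lies in $J=[a_0,\,1-a_0/(n+\nu)]$, and it becomes the new undelivered message of worker 1. The next period starts in the mirror image of the assumed state.

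By symmetry and induction, the iterates at the ends of the periods alternate between $J$ and $-J$. These compact sets are disjoint and contain no stationary point. ∎

## C Proofs for Subsection 4.2

### C.1 Proof of Lemma 4.7

Write $\tilde z=z_k-x^\star$, $\tilde s_j=s_j(r_j(k))-s_j^\star$, $\tilde x=x_i(k)-x^\star$ and $g=\eta(\nabla f_i(x_i(k))-\nabla f_i(x^\star))$. Abbreviate $\theta=\theta_i(k)$, $U=U_i(k)$ and $G=G_i(k)=\langle g,\tilde x\rangle$.

We have $x^\star=\operatorname{prox}_{\eta R}(\frac1n\sum_js_j^\star)$. Let $\tilde s=\frac1n\sum_j\tilde s_j$. Firm nonexpansiveness gives
$$
\|\tilde z\|^2\le\|\tilde s\|^2-\|\tilde s-\tilde z\|^2=\frac1n\sum_j\|\tilde s_j\|^2-\frac1n\sum_j\|\theta_j(k)\|^2. \tag{22}
$$
The optimality condition for $x_i(k)$ gives $\tilde x+g=2\tilde z-\tilde s_i=\tilde s_i+2\theta$. Hence, by (9),
$$
s_i(k)-s_i^\star=\tilde s_i+\alpha\theta-\alpha g=\tilde x+(1-\alpha)g-(2-\alpha)\theta . \tag{23}
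$$
We expand the square of the middle expression, using
$$
\begin{aligned}
\|\tilde s_i+\alpha\theta\|^2&=(1-\alpha)\|\tilde s_i\|^2+\alpha\|\tilde z\|^2-\alpha(1-\alpha)\|\theta\|^2,\\
\tilde s_i+\alpha\theta&=\tilde x+g-(2-\alpha)\theta .
\end{aligned}
$$
Together with (22), this gives
$$
N_i(k)\le(1-\alpha)\|\tilde s_i\|^2+\frac\alpha n\sum_j\|\tilde s_j\|^2-\alpha\Big[U+2G+(2-\alpha)\|g\|^2-2(2-\alpha)\langle g,\theta\rangle\Big].
$$
Since $U\ge\beta\|\theta\|^2$,
$$
(1-c)U-2(2-\alpha)\langle g,\theta\rangle\ge-\frac{(2-\alpha)^2}{(1-c)\beta}\|g\|^2 .
$$
By (10), the bracket is at least $cU+2G-(2-c)\frac\rho L\|g\|^2$. Convexity and smoothness give $\frac\rho L\|g\|^2\le G$, so the bracket is at least $c(U+G)$. ∎

### C.2 Proof of Theorem 4.8

**Linear rate.** We keep the notation of Appendix C.1. The threshold $\rho_\alpha$ increases with $n$ and is at least $L/3$ at $n=2$. Hence $\rho/\mu\ge\rho/L>1/3$, and
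$$
\frac L\rho\le\frac{9\rho}\mu,\qquad\frac{(2-\alpha)^2}\beta\le2+\frac{2\rho}L\le\frac{8\rho}\mu .
$$
We also have $\|\tilde x\|^2\le\rho G/\mu$, $\|g\|^2\le LG/\rho$ and $\|\theta\|^2\le U/\beta$. By (23),
$$
N_i(k)\le\frac\rho\mu\big(4\sqrt G+\sqrt{8U}\big)^2\le\frac{24\rho}\mu(G+U).
$$
Now (11) gives $N_i(k)\le q\max_jN_j(r_j(k))$ with $q=(1+\alpha c\mu/(24\rho))^{-1}$. By (4) and induction on $k$, we obtain $N_i(k)\le q^{m+1}\max_jN_j(-j)$ for $k\in B_m$ and $i\in A_k$. The stated bound follows from (4) and (22).

**Convergence.** Let
$$
H_k=\max_j\max\{N_j(r_j(k)),\,N_j(p_j(k))\}.
$$
For $k\ge1$, every message stored at time $k$ is counted in $H_{k-1}$. By (11), $H_k$ is non-increasing, and we denote its limit by $H$. By (22), $\{z_k\}$ is bounded.

For each $k$, choose a message $s_i(u)$ that attains $H_k$. Then $u\to\infty$ as $k\to\infty$. Moreover, $N_i(u)\ge H$, while every $N_j(r_j(u))$ is at most $H_{u-1}\to H$. Along these indices, (11) forces
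$$
\theta_j(u)\to0\quad\text{and}\quad N_j(r_j(u))\to H\qquad\text{for every }j .
$$
Applying (11) once more, to the message $s_j(r_j(u))$, gives $U_j(r_j(u))\to0$ and $G_j(r_j(u))\to0$. In particular, $\nabla f_j(x_j(r_j(u)))\to\nabla f_j(x^\star)$. Identity (23) for that message, combined with $\theta_j(u)\to0$, shows that $x_j(r_j(u))-z_u\to0$.

Pass to a subsequence with $z_u\to\hat x$. Then $\nabla f_j(\hat x)=\nabla f_j(x^\star)$ for every $j$, and $\theta_j(u)\to0$ gives
$$
s_j(r_j(u))\to s_j^\star+\hat x-x^\star=\hat x-\eta\nabla f_j(\hat x).
$$
Taking limits in the master's update yields $\hat x=\operatorname{prox}_{\eta R}(\hat x-\eta\nabla F(\hat x))$. Thus $\hat x$ is a minimizer.

Define $\hat N_j$, $\hat H_k$ and $\hat H$ as before, with $\hat x$ in place of $x^\star$. Along the subsequence, $\hat N_j(r_j(u))\to0$ for all $j$. It remains to control the undelivered messages. For $p=p_j(u)$ we have $r_j(p)=r_j(u)$, so (11) gives
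$$
\hat N_j(p)\le\hat N_j(r_j(u))+\Big(1-\frac1n\Big)\hat H_{p-1}.
$$
Since $p\to\infty$, it follows that $\hat H\le(1-1/n)\hat H$. Hence $\hat H=0$, and $z_k\to\hat x$ by (22). ∎

### C.3 Proof of Proposition 4.9

Let the schedule alternate between $T$ iterations with $A_k=\{1\}$ and $T$ iterations with $A_k=\{2,\dots,n\}$. Let $s$ be the stored message of worker 1 and $y$ the common stored message of the others, so that $z=(s+(n-1)y)/n$. With $h=\ell/(1+\ell)\in(0,1)$, rule (9) reads
$$
s^+=s+\alpha\big((1-2h)z-(1-h)s\big),\qquad y^+=y+\alpha(z-y). \tag{24}
$$
By (19), rule I is the case $\alpha=1$ of (24).

In the first half of a period, $y$ is fixed. After the first iteration, $s$ follows an affine recursion with slope
$$
1-\alpha\Big((1-h)\Big(1-\frac1n\Big)+\frac hn\Big)\in(0,1)
$$
and fixed point $-\omega y$, where $\omega=(\ell-1)(n-1)/(n-1+\ell)$. The assumption on $\rho$ is equivalent to $\omega>1$. In the second half, $s$ is fixed, and $y$ approaches $s$ with slope $1-\alpha/n$.

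Let $v\in\mathbb R^4$ collect the stored and undelivered messages of the two groups, and let $y(v)$ be the stored message of the second group. One period acts on $v$ by a matrix $\Lambda_T$. As $T\to\infty$, this matrix tends to the rank-one map $v\mapsto-\omega\,y(v)\,(1,1,1,1)$. The limit has the simple eigenvalue $-\omega$, with left eigenvector $y(\cdot)$.

The initial state does not depend on $T$ and has $y(v)=1$. For large $T$, the matrix $\Lambda_T$ therefore has an eigenvalue of modulus greater than one whose left eigenvector does not annihilate the initial state. The messages are then unbounded. Both recursions in (24) keep the messages bounded when $z$ is bounded, so $\{z_k\}$ is unbounded. ∎
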